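\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\begin{center}
{\Large\bf The Bel-Robinson tensor and its alternatives in small
regions of any shape and in higher dimensions}
\end{center}

\begin{center}
(Claude. Autonomous unpublished manuscript)
\end{center}

\begin{abstract}
The Bel-Robinson tensor $B_{\alpha\beta\mu\nu}$ and So's tensor
$V_{\alpha\beta\mu\nu}$ assign the same future pointing
non-spacelike (causal) energy-momentum to a small vacuum sphere. We
give a necessary and sufficient condition for causality which covers
every conserved quadratic curvature expression and every small region
in four dimensions. On a non-spherical ellipsoid only the multiples
of $B_{\alpha\beta\mu\nu}$ can be causal, and
$B_{\alpha\beta\mu\nu}$ is causal exactly when the three semi-axes
obey the triangle inequalities. On a cut of the light cone every
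expression gives a multiple of the Bel-Robinson value. We also solve
the small sphere problem for parity even expressions in every
dimension $n\geq5$. There the causal energy-momenta form a two
dimensional cone, with the Bel-Robinson momentum in its interior.
\end{abstract}

\section{Introduction}

The Bel-Robinson tensor $B_{\alpha\beta\mu\nu}$ is the usual standard
against which gravitational energy expressions are tested in small
vacuum regions \cite{Horowitz,Deser}. Szabados observed that a
covariant energy-momentum for a small sphere can be future pointing
and non-spacelike at leading order only if it is proportional to
$B_{\alpha000}$ (section 4.2.2 of \cite{Szabados}).

This does not single out the tensor itself. The second order term of
a parity even pseudotensor is a combination of three conserved tensors
$B$, $S$ and $K$ \cite{SoNester}. So \cite{So09} found that $V=S+K$
has the same small sphere value as $B$. He concluded that $B$ and $V$
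are a basis for the positive expressions, and suggested that $W=V-B$
is a kind of gauge freedom. In \cite{So10} he made clear that this
conclusion needs a non-spacelike energy-momentum, and not only a
non-negative energy.

Other shapes were examined later. The values of $B$ and $V$ differ on
ellipsoids, boxes and cylinders \cite{So12}. From tests on the five
Petrov types it was reported that $V$ remains causal on slightly
deformed spheres \cite{So14}, and that $B$ is causal on the spheroid
with axes $(\sqrt{1+\Delta},1,1)$ for $-1<\Delta\leq1$ \cite{So14} or
for $-1<\Delta<3$ \cite{So18}. Both papers also state, contrary to
\cite{Szabados,So10}, that a small multiple of $S$ may be added on a
sphere, which would admit the Landau-Lifshitz pseudotensor. In higher
dimensions Wang \cite{Wang} found that several standard quasilocal
energies have a small sphere limit which is neither of Bel-Robinson
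type nor positive.

In this work we settle the four dimensional problem for all shapes at
once. The region need not be symmetric or lie in a hyperplane, and the
expression need not be symmetric or parity even. The result of
\cite{So09,So10} is the special case of a round ball. We find that it
is unstable: every anisotropy of the second moment, however small,
excludes $V$. For $B$ we obtain a triangle rule, which contains and
proves the spheroid range of \cite{So18}. The statements of
\cite{So14,So18} about $V$ and $S$ turn out to be incorrect, and we
give explicit counterexamples. We also find the exact condition for
non-negative energy alone. Finally we classify the causal small sphere
momenta in dimension $n\geq5$, where the uniqueness observed by
Szabados no longer holds.

As in the works just cited, all statements concern the leading order
in the size of the region, and the Weyl tensor at the origin is
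arbitrary.

\section{Quadratic curvature tensors and their spinor forms}

We work at a vacuum point with signature $(-+++)$. The index 0 denotes
contraction with a unit future timelike vector $u$, the indices
$i,j,k,l$ are spatial, and
$\mathbf{R}^{2}=R_{\rho\tau\xi\kappa}R^{\rho\tau\xi\kappa}$. The
tensors used in \cite{So09} are
\begin{align}
B_{\alpha\beta\mu\nu}
&=R_{\alpha\lambda\mu\sigma}R_{\beta}{}^{\lambda}{}_{\nu}{}^{\sigma}
+R_{\alpha\lambda\nu\sigma}R_{\beta}{}^{\lambda}{}_{\mu}{}^{\sigma}
-\tfrac18g_{\alpha\beta}g_{\mu\nu}\mathbf{R}^{2},\label{defB}\\
S_{\alpha\beta\mu\nu}
&=R_{\alpha\mu\lambda\sigma}R_{\beta\nu}{}^{\lambda\sigma}
+R_{\alpha\nu\lambda\sigma}R_{\beta\mu}{}^{\lambda\sigma}
+\tfrac14g_{\alpha\beta}g_{\mu\nu}\mathbf{R}^{2},\\
K_{\alpha\beta\mu\nu}
&=R_{\alpha\lambda\beta\sigma}R_{\mu}{}^{\lambda}{}_{\nu}{}^{\sigma}
+R_{\alpha\lambda\beta\sigma}R_{\nu}{}^{\lambda}{}_{\mu}{}^{\sigma}
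-\tfrac38g_{\alpha\beta}g_{\mu\nu}\mathbf{R}^{2}.
\end{align}
It is more convenient to use $B$ together with
\begin{equation}
Z_{\alpha\beta\mu\nu}:=\tfrac18(5g_{\alpha\beta}g_{\mu\nu}
-g_{\alpha\mu}g_{\beta\nu}-g_{\alpha\nu}g_{\beta\mu})\mathbf{R}^{2},
\qquad W:=\tfrac32S-Z.\label{defW}
\end{equation}
Here $Z$ is the tensor $-T$ of \cite{So18}. The tensor $W$ is totally
trace free and satisfies $W_{\alpha(\beta\mu\nu)}=0$, and
$V=S+K=B+W$ \cite{So09,So10}. Thus
\begin{equation}
a_1B+a_2S+a_3K=(a_1+a_3)B+\tfrac13(2a_2+a_3)W+\tfrac23(a_2-a_3)Z.
\label{dict}
\end{equation}
The electric and magnetic parts $E$ and $H$ of the Weyl tensor are
arbitrary trace free symmetric $3\times3$ matrices. With
$|E|^2=E_{ij}E_{ij}$, and $E^2$ the matrix square, the components we
need are \cite{So12}
\begin{align}
B_{00ij}&=(|E|^2+|H|^2)\delta_{ij}-2(E^2+H^2)_{ij},\nonumber\\
W_{00ij}&=2(|E|^2-|H|^2)\delta_{ij}-6(E^2-H^2)_{ij},\label{comp}\\
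Z_{00ij}&=-5(|E|^2-|H|^2)\delta_{ij}.\nonumber
\end{align}

We identify a vector $v^\alpha$ with the Hermitian matrix
$v^{AA'}=v^\alpha\sigma_\alpha{}^{AA'}$, where $\sigma_0$ is the unit
matrix and $\sigma_i$ are the Pauli matrices. The indices
$\alpha,\beta,\mu,\nu$ correspond to $AA',BB',CC',DD'$. The future
null vectors are $k^{AA'}=o^A\bar o^{A'}$. The Weyl tensor is
equivalent to an arbitrary totally symmetric spinor $\psi_{ABCD}$,
which we normalize so that \cite{Penrose}
\begin{equation}
B_{\alpha\beta\mu\nu}=\psi_{ABCD}\bar\psi_{A'B'C'D'}.
\end{equation}
Define also
\begin{equation}
\chi_{ABCD}:=\psi_{EF(AB}\psi_{CD)}{}^{EF},\qquad
\mathcal{I}:=\psi_{ABCD}\psi^{ABCD}.
\end{equation}

Let $M_{\alpha\beta\mu\nu}=M_{\alpha\beta(\mu\nu)}$ be any real tensor
which is quadratic in the Weyl tensor and covariant under the proper
orthochronous Lorentz group. In terms of the spins $(j,j')$, the
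quadratic expressions in $\psi$ and $\bar\psi$ form the representation
\[
(2,2)\oplus(4,0)\oplus(0,4)\oplus(2,0)\oplus(0,2)\oplus(0,0)\oplus(0,0),
\]
while $M$ takes its values in
\[
[(1,1)\oplus(1,0)\oplus(0,1)\oplus(0,0)]\otimes[(1,1)\oplus(0,0)].
\]
The latter contains each of $(2,2)$, $(2,0)$, $(0,2)$ once, contains
$(0,0)$ twice, and does not contain $(4,0)$ or $(0,4)$. By Schur's
lemma there are $1+1+1+4=7$ real parameters, so that
\begin{align}
M_{\alpha\beta\mu\nu}={}&bB_{\alpha\beta\mu\nu}
+\re\big(w_0\chi_{ABCD}\epsilon_{A'(C'}\epsilon_{D')B'}\big)\nonumber\\
&+\re(s_1\mathcal{I})g_{\alpha\beta}g_{\mu\nu}
+\re(s_2\mathcal{I})(g_{\alpha\mu}g_{\beta\nu}+g_{\alpha\nu}g_{\beta\mu}),
\label{seven}
\end{align}
with $b$ real and $w_0,s_1,s_2$ complex. These are the four tensors of
\cite{Deser} and three parity odd ones. The first two terms in
(\ref{seven}) are totally trace free, and the second vanishes when
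symmetrized over $\beta\mu\nu$.

Apply (\ref{seven}) to $W$. Its vanishing traces give
$4s_1+2s_2=s_1+5s_2=0$, so $s_1=s_2=0$, and then
$W_{\alpha(\beta\mu\nu)}=0$ gives $b=0$. By (\ref{comp}), $W\neq0$.
Moreover $\mathbf{R}^2$ is a non-zero multiple of $\re\mathcal{I}$.
Hence $W=\re\mathcal{W}$ and $Z=\re\mathcal{Z}$, where
\begin{align}
\mathcal{W}_{\alpha\beta\mu\nu}
&=\gamma_1\chi_{ABCD}\epsilon_{A'(C'}\epsilon_{D')B'},\nonumber\\
\mathcal{Z}_{\alpha\beta\mu\nu}
&=\gamma_2\mathcal{I}\,(5g_{\alpha\beta}g_{\mu\nu}
-g_{\alpha\mu}g_{\beta\nu}-g_{\alpha\nu}g_{\beta\mu}).\label{calW}
\end{align}
The constants $\gamma_1,\gamma_2$ are non-zero. Their values will not
be needed.

\section{Causal energy-momentum in a small region of any shape}

\subsection{The general criterion}

In Riemann normal coordinates about a vacuum point, consider a
pseudotensor with the expansion
\begin{equation}
2\kappa\,t_{\alpha\beta}=M_{\alpha\beta\mu\nu}x^\mu x^\nu
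+\mathcal{O}(x^3),\label{exp}
\end{equation}
where $\kappa=8\pi G$, $t_{00}$ is the energy density, and $M$ is as
in (\ref{seven}). Let $\Sigma$ be a compact, oriented, piecewise
smooth hypersurface with boundary in the coordinate space. For a graph
$x^0=f(\vec x)$ we take $d\Sigma^\beta=(1,\nabla f)\,d^3x$. The flux
of (\ref{exp}) through the scaled region $\varepsilon\Sigma$ is
$\varepsilon^5P_\alpha+\mathcal{O}(\varepsilon^6)$, where
\begin{equation}
P_\alpha=M_{\alpha\beta\mu\nu}N^{\beta\mu\nu},\qquad
N^{\beta\mu\nu}:=\int_\Sigma x^\mu x^\nu d\Sigma^\beta.\label{P}
\end{equation}
Up to a positive factor, the energy is $P_0$ and the energy-momentum
vector is $-P^\alpha$. We call $M$ \emph{causal on} $\Sigma$ if
$P_0\geq|\vec P|$ for every Weyl tensor. Equivalently,
$P_\alpha k^\alpha\geq0$ for every Weyl tensor and every future null
$k$.

Write $N^{BCDB'C'D'}$ for the spinor form of $N^{\beta\mu\nu}$. The
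shape will enter only through the three quantities
\begin{align}
h(\phi)&:=N^{BCDB'C'D'}\phi_{BCD}\bar\phi_{B'C'D'},\\
\lambda^{BCD}{}_{A'}&:=N^{(BCD)B'C'D'}\epsilon_{A'(C'}\epsilon_{D')B'},\\
z^\alpha&:=5N^{\alpha\mu}{}_\mu-2N_\mu{}^{\mu\alpha}.
\end{align}
Here $h$ is a Hermitian form on the four dimensional space of
symmetric spinors $\phi_{BCD}$. The spinor $\lambda$ is the
$(\frac32,\frac12)$ part of $N$. It vanishes exactly when the trace
free part of $N$ is totally symmetric. Our main result is the
following.

\begin{quote}\itshape
The conserved expressions are
\begin{equation}
M=bB+\re(w\mathcal{W})+\re(s\mathcal{Z}),\qquad
b\in\mathbb{R},\quad w,s\in\mathbb{C}.\label{five}
\end{equation}
Such an expression is causal on $\Sigma$ if and only if
\begin{equation}
b\,h\ \text{is positive semidefinite},\qquad
w\,\lambda=0,\qquad s\,z=0.\label{crit}
\end{equation}
In that case $P_\alpha=bB_{\alpha\beta\mu\nu}N^{\beta\mu\nu}$.
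\end{quote}

\noindent
We impose the two requirements in turn.

\medskip\noindent
$(\mathbf{i})$ Conservation. At this order
$\partial_\beta t_\alpha{}^\beta=0$ means
$M_\alpha{}^\beta{}_{\beta\nu}=0$. For (\ref{seven}) this is
$s_1+5s_2=0$, which gives (\ref{five}). The flux (\ref{P}) then
depends only on the closed 2-surface $\partial\Sigma$. Real $w$ and
$s$ give the family (\ref{dict}), every member of which is produced by
one of the superpotentials of \cite{SoNester}.

\medskip\noindent
$(\mathbf{ii})$ Causality. For $k^{AA'}=o^A\bar o^{A'}$, equations
(\ref{calW}), (\ref{P}) and (\ref{five}) give
\begin{equation}
P_\alpha k^\alpha=b\,h(\phi)
+\re\big[\gamma_1w\,\chi_{ABCD}o^A\bar o^{A'}\lambda^{BCD}{}_{A'}
+\gamma_2s\,\mathcal{I}\,z_\alpha k^\alpha\big],\label{Pk}
\end{equation}
where $\phi_{BCD}=\psi_{ABCD}o^A$. Thus (\ref{crit}) is sufficient,
and it implies the stated value of $P_\alpha$.

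Conversely, suppose that $M$ is causal on $\Sigma$. Choose any spinors
$o,\iota$ with $o_A\iota^A=1$ and any complex number $\xi$, and take
\begin{equation}
\psi_{ABCD}=\xi\,o_Ao_Bo_Co_D+\iota_A\iota_B\iota_C\iota_D.
\end{equation}
This is the curvature of two plane waves moving in different
directions. For it,
\[
\phi_{BCD}=-\iota_B\iota_C\iota_D,\qquad \mathcal{I}=2\xi,\qquad
\chi_{ABCD}=2\xi\,o_{(A}o_B\iota_C\iota_{D)},
\]
and hence $\chi_{ABCD}o^A=-\xi\,o_{(B}o_C\iota_{D)}$. The first term
of (\ref{Pk}) does not depend on $\xi$, while the second is the real
part of a multiple of $\xi$. The sum is non-negative for all $\xi$
only if this multiple vanishes:
\begin{equation}
\gamma_1w\,\lambda^{BCD}{}_{A'}\,o_Bo_C\iota_D\bar o^{A'}
=2\gamma_2s\,z_\alpha k^\alpha.\label{key}
\end{equation}
Replacing $\iota$ by $\iota+o$ preserves $o_A\iota^A=1$ and the right
hand side. Subtracting the two equations, we obtain
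$w\lambda^{BCD}{}_{A'}o_Bo_Co_D\bar o^{A'}=0$ for every $o$. A
polynomial in $o$ and $\bar o$ which vanishes identically has zero
coefficients, and $\lambda$ is symmetric in $BCD$. Therefore
$w\lambda=0$. Now (\ref{key}) says that $s\,z_\alpha k^\alpha=0$ for
all null $k$, so $s\,z=0$.

We are left with $P_\alpha k^\alpha=b\,h(\phi)$. For fixed $o\neq0$
the map $\psi\mapsto\phi$ goes from a five dimensional space to a four
dimensional one, and its kernel is spanned by $o_Ao_Bo_Co_D$. It is
therefore onto, so $b\,h$ is positive semidefinite. This proves
(\ref{crit}).

\subsection{Regions at constant time and the triangle rule}

Let $\Sigma$ be any region of positive volume in the hyperplane
$x^0=0$. Then
\begin{equation}
N^{\beta\mu\nu}=u^\beta I^{\mu\nu},\qquad
I^{ij}=\int_\Sigma x^ix^jd^3x,\qquad I^{0\mu}=0.
\end{equation}
Choose axes in which $I=\mathrm{diag}(I_1,I_2,I_3)$. Let $\hat I$ be
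the trace free part of $I$, and measure the anisotropy by
\begin{equation}
\eta:=\sqrt6\,|\hat I|/\tr I.
\end{equation}

First, $z^\alpha=5(\tr I)u^\alpha$ never vanishes.

Second, $\lambda=0$ if and only if $\eta=0$. Indeed, if $\eta=0$ then
$\lambda$ is invariant under rotations, and $(\frac32,\frac12)$
contains only the spins 1 and 2. If $\eta\neq0$, label the axes so
that $2I_3\neq I_1+I_2$, and take $E=\mathrm{diag}(1,-1,0)$, $H=0$.
Then (\ref{comp}) gives $W_{00ij}I^{ij}=2(2I_3-I_1-I_2)\neq0$, so
$\lambda\neq0$.

Third, $h(\phi)$ is the expectation value of
$\sum_iI_i\,\sigma_0\otimes\sigma_i\otimes\sigma_i$ in the symmetric
vector $\bar\phi$, which has spin $\frac32$. Let
\[
J_i=\tfrac12(\sigma_i\otimes\sigma_0\otimes\sigma_0
+\sigma_0\otimes\sigma_i\otimes\sigma_0
+\sigma_0\otimes\sigma_0\otimes\sigma_i),\qquad
\Gamma_i=J_i^2-\tfrac54,
\]
restricted to symmetric vectors. Squaring $J_i$ shows that
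$\sigma_0\otimes\sigma_i\otimes\sigma_i$ has the same expectation
values as $\frac13+\frac23\Gamma_i$. The eigenvalues of $J_i$ are
$\pm\frac12,\pm\frac32$, and $\sum_iJ_i^2=\frac{15}4$. Hence
$\Gamma_i^2=1$, $\tr\Gamma_i=0$ and $\sum_i\Gamma_i=0$. It follows
that $\Gamma_i\Gamma_j+\Gamma_j\Gamma_i=-1$ for $i\neq j$, and
\[
\Big(\sum_iI_i\Gamma_i\Big)^2=\sum_iI_i^2-\sum_{i<j}I_iI_j
=\tfrac32|\hat I|^2.
\]
The eigenvalues of $h$ are therefore $\frac13(1\pm\eta)\tr I$, each
occurring twice. With $r_i=\sqrt{I_i}$ we have the factorization
familiar from Heron's formula,
\[
(1-\eta^2)(\tr I)^2
=3(r_1+r_2+r_3)(r_2+r_3-r_1)(r_3+r_1-r_2)(r_1+r_2-r_3).
\]
At most one factor can be negative. Thus $\eta\leq1$ exactly when
$r_1,r_2,r_3$ are the sides of a possibly degenerate triangle. The
criterion (\ref{crit}) now gives the complete list.

\begin{quote}\itshape
On a region in $x^0=0$ the causal conserved expressions are:

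(a) $bB+\re(w\mathcal{W})$ with $b\geq0$ and any $w$, if
$r_1=r_2=r_3$;

(b) $bB$ with $b\geq0$, if the $r_i$ are not all equal and none
exceeds the sum of the other two;

(c) only $M=0$, if one $r_i$ exceeds the sum of the other two.
\end{quote}

For real $w$, case (a) is the basis $B,V$ of \cite{So09,So10}. For an
ellipsoid or a box centred at the origin, the $r_i$ are proportional
to the axes or the edges. In particular $B$ is causal on the spheroid
$(\sqrt{1+\Delta},1,1)$ exactly for $-1<\Delta\leq3$. This is the
range found by testing in \cite{So18}, together with its endpoint.

The position of the origin also matters. A ball of radius $r$ centred
at $\vec d$ has $I^{ij}\propto\frac15r^2\delta^{ij}+d^id^j$. On it $B$
is causal exactly when $|\vec d\,|^2\leq\frac35r^2$, whereas $V$ is
causal only for $\vec d=0$.

The failure of $V$ and $S$ can be seen without spinors. Take real
$w,s$ and
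\begin{equation}
E_{11}=-E_{22}=p,\qquad H_{12}=H_{21}=q,\label{ex}
\end{equation}
with the other components zero. From (\ref{defB})--(\ref{defW}), the
only diagonal component of $B_{30ij}$, $W_{30ij}$ or $Z_{30ij}$ which
survives is $B_{3033}=\pm4pq$. Together with (\ref{comp}) this gives
\begin{align}
P_0&=2b(p^2+q^2)I_3+2(p^2-q^2)\big[w(2I_3-I_1-I_2)-5s\tr I\big],\nonumber\\
|P_3|&=4|bpq|\,I_3.
\end{align}
For $V$ with $I=\mathrm{diag}(1+\Delta,1,1)$ and $0<|\Delta|<1$, the
choice $p=1+\frac12\Delta$, $q=1-\frac12\Delta$ gives
$P_0-|P_3|=-2\Delta^2<0$. Hence $V$ is not causal on the range
$-\frac13\leq\Delta\leq\frac15$ stated in \cite{So14}, except at
$\Delta=0$. The Landau-Lifshitz pseudotensor is proportional to
$7B+\frac12S$ \cite{Deser}, for which $b=7$ and $w=s=\frac13$. With
$I^{ij}=\delta^{ij}$, $p=2$ and $q=1$ it gives $P_0=40$ and
$|P_3|=56$. Its small sphere energy-momentum can thus be spacelike,
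contrary to \cite{So14,So18}. Tests on Petrov normal forms can miss
such examples, because the Lorentz transformation which brings the
curvature to normal form does not preserve the region.

\subsection{Non-negative energy alone}

Keep $\Sigma$ in $x^0=0$, let $w,s$ be real, and ask only that
$P_0\geq0$. By (\ref{comp}),
\begin{equation}
P_0=\tr(A_+E^2)+\tr(A_-H^2),\qquad
A_\pm=\tfrac13(b\mp15s)(\tr I)\mathbf{1}-2(b\pm3w)\hat I.
\end{equation}
For a diagonal matrix $A$ with trace free part $\hat A$, we claim that
\begin{equation}
\min_{|E|=1}\tr(AE^2)=\tfrac13\tr A-|\hat A|/\sqrt6.\label{min}
\end{equation}
A trace free symmetric $3\times3$ matrix satisfies
$\tr E^4=\frac12|E|^4$. For $|E|=1$ the trace free part of $E^2$
therefore has norm $1/\sqrt6$, and the Cauchy-Schwarz inequality gives
the lower bound. If $E$ is diagonal with entries
$\sqrt{2/3}\cos(\vartheta+2\pi j/3)$, the trace free part of $E^2$ has
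entries $\frac13\cos(2\vartheta+4\pi j/3)$. As $\vartheta$ varies this
takes every direction among the diagonal trace free matrices, so the
bound is attained. Since $E$ and $H$ are independent, (\ref{min})
gives the following.

\begin{quote}\itshape
The energy of $bB+wW+sZ$ is non-negative for every Weyl tensor if and
only if
\begin{equation}
b-15s\geq\eta\,|b+3w|\qquad\text{and}\qquad
b+15s\geq\eta\,|b-3w|.\label{energy}
\end{equation}
\end{quote}

For $\eta=0$, (\ref{dict}) turns this into the known condition
$a_1+a_3\geq10|a_2-a_3|$ \cite{So10}. Adding the two inequalities
gives $b\geq\eta\max(|b|,3|w|)$. For $\eta>1$ this forces $b=w=0$ and
then $s=0$. So once the triangle rule is violated, no non-zero
combination of $B$, $S$ and $K$ can guarantee even the sign of the
energy.

The table lists the outcome for the familiar expressions, with the
pseudotensor expansions taken from \cite{Deser,So10}. Positive overall
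factors are dropped.

\begin{center}
\begin{tabular}{lccc}
\hline
expression & $(b,w,s)$ & $P_0\geq0$ guaranteed & causal\\
\hline
$B$ & $(1,0,0)$ & $\eta\leq1$ & $\eta\leq1$\\
$V$ & $(1,1,0)$ & $\eta\leq1/4$ & $\eta=0$\\
Papapetrou, $4B-V$ & $(3,-1,0)$ & $\eta\leq1/2$ & $\eta=0$\\
Landau-Lifshitz, $14B+S$ & $(21,1,1)$ & $\eta\leq1/4$ & never\\
Einstein, $4B-S$ & $(6,-1,-1)$ & never & never\\
\hline
\end{tabular}
\end{center}

\subsection{Cuts of the light cone}

The situation is quite different when the 2-surface lies on the future
light cone of the origin. Let $\ell=(1,\omega)$ with $\omega$ on the
unit sphere, and let $\Sigma$ consist of the points $r\ell$ with
$0\leq r\leq f(\omega)$, for any smooth positive $f$. Then
$d\Sigma^\beta=\ell^\beta r^2dr\,d\omega$ and
\begin{equation}
N^{\beta\mu\nu}=\frac15\oint f^5\,\ell^\beta\ell^\mu\ell^\nu d\omega.
\end{equation}
This tensor is totally symmetric and trace free, so $\lambda=0$ and
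$z=0$. Writing $\ell^{AA'}=o^A\bar o^{A'}$, we have
$h(\phi)=\frac15\oint f^5|\phi_{BCD}o^Bo^Co^D|^2d\omega$, which is
positive definite.

\begin{quote}\itshape
On any cut of the light cone, a conserved expression has
$P_\alpha=bB_{\alpha\beta\mu\nu}N^{\beta\mu\nu}$, and it is causal if
and only if $b\geq0$.
\end{quote}

All five expressions in the table pass this test, including that of
Einstein. The contrast with section 3.2 is already visible for round
spheres. A ball of radius $r$ and volume $|\Sigma|$ in the hyperplane
$x^0=\tau$, centred on the time axis, has
\[
N^{\beta\mu\nu}=|\Sigma|\,u^\beta
\big[\tau^2u^\mu u^\nu+\tfrac15r^2(g^{\mu\nu}+u^\mu u^\nu)\big],\qquad
z^\alpha=3|\Sigma|(r^2-\tau^2)u^\alpha.
\]
An expression with $s\neq0$ can therefore be causal on this ball only
if $|\tau|=r$.

\section{Causal energy-momentum in a small sphere in higher dimensions}

Now let the spacetime dimension be $n\geq5$. Let $M$ in (\ref{exp}) be
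any linear combination of contractions of the metric with two Weyl
tensors. For a ball about the origin in $x^0=0$ the flux is, up to a
positive factor, $P_\alpha=M_{\alpha0ij}\delta^{ij}$. Define
\begin{gather}
U_{\alpha\beta}:=R_{\alpha\lambda\sigma\tau}R_\beta{}^{\lambda\sigma\tau},
\qquad
L_{\alpha\beta}:=U_{\alpha\beta}-\tfrac14g_{\alpha\beta}\mathbf{R}^2,\\
Y_\alpha:=2R_{\alpha\lambda0\sigma}R_0{}^\lambda{}_0{}^\sigma
-\tfrac12u_\alpha U_{00},\qquad \theta:=\frac{n-4}{n-3}.
\end{gather}
Up to a factor, $L$ is the vacuum Gauss-Bonnet tensor, which vanishes
identically for $n=4$. The $n$ dimensional Bel-Robinson tensor
\cite{Senovilla} is obtained by replacing the last term of
(\ref{defB}) by
$-\frac12g_{\alpha\beta}U_{\mu\nu}-\frac12g_{\mu\nu}U_{\alpha\beta}
+\frac18g_{\alpha\beta}g_{\mu\nu}\mathbf{R}^2$. Hence
\begin{equation}
B_{\alpha000}=Y_\alpha+\tfrac12L_{\alpha0}.\label{Bn}
\end{equation}
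We shall prove the following.

\begin{quote}\itshape
For $n\geq5$, the causal small sphere energy-momenta of conserved
expressions are exactly
\begin{equation}
P_\alpha=c_1Y_\alpha+c_2L_{\alpha0},\qquad
0\leq c_2\leq\frac{n-3}{n-4}\,c_1.\label{cone}
\end{equation}
\end{quote}

\noindent
$(\mathbf{i})$ Conservation. The scalar $P_\alpha k^\alpha$ is a
combination of complete contractions of two Weyl tensors with one $k$
and at most three $u$'s. Since the Weyl tensor is trace free, both
factors must be contracted with the same number of vectors. If this
number is zero we get $\mathbf{R}^2$. If it is one, the cyclic
identity reduces every term to $U_{\alpha0}k^\alpha$ or $U_{00}$. If
it is two, the only possibility is
$k^\alpha R_{\alpha\lambda0\sigma}R_0{}^\lambda{}_0{}^\sigma$. Thus
\begin{equation}
P_\alpha=c_1Y_\alpha+c_2L_{\alpha0}
+u_\alpha(c_3L_{00}+c_4\mathbf{R}^2).\label{four}
\end{equation}

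Conservation does not restrict these four constants. To see this,
write (\ref{four}) as $A_{\alpha000}$, where
$A_{\alpha\beta\mu\nu}=A_{\alpha\beta(\mu\nu)}$ is a covariant
quadratic curvature tensor, and put
\[
\tau_{\alpha\beta}=\Big(A_{\alpha\beta\mu\nu}
-\frac{A_{\alpha\beta\rho}{}^\rho g_{\mu\nu}}{n-1}\Big)x^\mu x^\nu,
\qquad
M_{\alpha\beta\mu\nu}x^\mu x^\nu=\tau_{\alpha\beta}
-\frac{x_\beta\,\partial_\gamma\tau_\alpha{}^\gamma}{n+1}.
\]
This $M$ is conserved, because $\partial_\beta(x^\beta f)=(n+1)f$ for
linear $f$. The last term has no flux through $x^0=0$, so
$M_{\alpha0ij}\delta^{ij}
=A_{\alpha0ij}\delta^{ij}-A_{\alpha0\rho}{}^\rho=A_{\alpha000}$.

\medskip\noindent
$(\mathbf{ii})$ Causality. We use the standard null frame
decomposition of the Weyl tensor \cite{Coley}. For a unit spatial
vector $e$ let $e_\pm=(u\pm e)/\sqrt2$, so that $g_{+-}=-1$. Let
$a,b,c,d$ label an orthonormal basis of the remaining $m=n-2$
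directions. Causality means that $P_+\geq0$ for all $e$ and all Weyl
tensors. Put
\begin{gather*}
X_{ab}=R_{+a+b},\qquad \Psi_{abc}=R_{+abc},\qquad v_a=R_{+-+a},\\
\Phi_{ab}=R_{+a-b},\qquad \rho=R_{+-+-},\qquad \Omega_{abcd}=R_{abcd},
\end{gather*}
and define $X',\Psi',v'$ by exchanging $+$ and $-$. Let $\Phi^S$ and
$\Phi^A$ be the symmetric and antisymmetric parts of $\Phi$. The
vacuum equations and the cyclic identity say that $X$ and $X'$ are
trace free and that
\[
v_c=\Psi_{aac},\quad v'_c=\Psi'_{aac},\quad \rho=-\Phi_{aa},\quad
\Omega_{abac}=2\Phi^S_{bc},\quad R_{+-ab}=2\Phi^A_{ab}.
\]
Apart from this and their index symmetries,
$X,X',\Psi,\Psi',\Phi^A,\Omega$ are free. Denote complete contraction
by a dot. Expanding the definitions gives
\begin{align}
\tfrac14\mathbf{R}^2&=2X\cdot X'-2\Psi\cdot\Psi'-4v\cdot v'
+2|\Phi^S|^2-6|\Phi^A|^2+\rho^2+\tfrac14|\Omega|^2,\nonumber\\
L_{++}&=-4X\cdot\Phi+|\Psi|^2-2|v|^2,\nonumber\\
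L_{--}&=-4X'\cdot\Phi+|\Psi'|^2-2|v'|^2,\label{Lnull}\\
L_{+-}&=-\Psi\cdot\Psi'+2v\cdot v'+\tfrac14|\Omega|^2-\rho^2.\nonumber
\end{align}
Next, $Y_\alpha$ is twice the sum of the Maxwell fluxes
$F_{\alpha\lambda}F_0{}^\lambda-\frac14u_\alpha F_{\lambda\sigma}F^{\lambda\sigma}$
of the 2-forms $F_{\alpha\lambda}=R_{\alpha\lambda0i}$. The $+$
component of such a flux is
$(F_{+a}F_{+a}+\frac12F_{+-}^2+\frac14F_{ab}F_{ab})/\sqrt2$. Summing
over the $m$ transverse values of $i$ and the direction $e$, we get
\begin{equation}
2^{3/2}Y_+=2|X+\Phi|^2+|v-v'|^2+\tfrac12|\Psi+\Psi'|^2
+4|v|^2+2\rho^2+4|\Phi^A|^2.\label{Ynull}
\end{equation}
Since $u_+=-1/\sqrt2$, equation (\ref{four}) becomes
\begin{align}
2^{3/2}P_+={}&2^{3/2}c_1Y_++2c_2(L_{++}+L_{+-})\nonumber\\
&-c_3(L_{++}+2L_{+-}+L_{--})-2c_4\mathbf{R}^2.\label{Pnull}
\end{align}

Suppose that $P_+\geq0$ always, and let $\hat\Phi$ be the trace free
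part of $\Phi^S$. The component $X'$ enters (\ref{Pnull}) only through
the linear term $4X'\cdot(c_3\hat\Phi-4c_4X)$, which must therefore
vanish. For $m\geq3$ the Ricci contraction of $\Omega$ is an arbitrary
symmetric tensor, so $\hat\Phi$ and $X$ are both arbitrary. Hence
$c_3=c_4=0$.

Now split the Weyl tensor relative to $u$ into its independent parts
$E_{ij}=R_{0i0j}$, $H_{ijk}=R_{0ijk}$ and the trace free part
$D_{ijkl}$ of $R_{ijkl}$. We have
\[
U_{00}=|H|^2-2|E|^2,\qquad
\mathbf{R}^2=4|E|^2-4|H|^2+|D|^2+\frac4{n-3}|E|^2,
\]
and so
\begin{equation}
P_0=(c_1-\theta c_2)|E|^2+\tfrac12c_1|H|^2+\tfrac14c_2|D|^2.\label{En}
\end{equation}
Space has dimension at least four, so $D$ can be non-zero. Therefore
$c_2\geq0$ and $c_1\geq\theta c_2$, which is (\ref{cone}).

For the converse, let $\hat\Psi$, $\hat\Psi'$ and $\hat\Omega$ be the
trace free parts of $\Psi$, $\Psi'$ and $\Omega$. Note that
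$1-\theta=1/(m-1)$. The usual orthogonal decompositions give
\begin{gather*}
\Psi\cdot\Psi'=\hat\Psi\cdot\hat\Psi'+2(1-\theta)\,v\cdot v',\qquad
|X+\Phi|^2=|X+\hat\Phi|^2+|\Phi^A|^2+\frac{\rho^2}m,\\
|\Omega|^2=|\hat\Omega|^2+\frac{16}{m-2}|\hat\Phi|^2
+\frac{8\rho^2}{m(m-1)},
\end{gather*}
with the corresponding formulas for $|\Psi|^2$ and $|\Psi'|^2$. Insert
these in (\ref{Lnull})--(\ref{Pnull}) with $c_3=c_4=0$. Completing the
squares, we obtain the identity
\begin{align}
2^{3/2}P_+={}&(c_1-\theta c_2)\Big[2|X+\hat\Phi|^2+|v-v'|^2+4|v|^2
+\frac{2(m+1)}m\rho^2\Big]\nonumber\\
&+c_2\Big[\frac2\theta\big|(2-\theta)\hat\Phi-\theta X\big|^2
+\frac14|3\hat\Psi-\hat\Psi'|^2+\frac12|\hat\Omega|^2\Big]
+6c_1|\Phi^A|^2\nonumber\\
&+\frac{2c_1-c_2}4|\hat\Psi+\hat\Psi'|^2
+\big[(1-\theta)c_1+\theta c_2\big]|v+v'|^2.
\end{align}
Since $\frac12\leq\theta<1$, every coefficient is non-negative when
$c_2\geq0$ and $c_1\geq\theta c_2$. This proves (\ref{cone}).

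The two edges of the cone are $Y_\alpha$ and
$\theta Y_\alpha+L_{\alpha0}$. By (\ref{En}), the energy of the first
does not involve $D$, and the energy of the second does not involve
$E$. By (\ref{Bn}), the Bel-Robinson momentum lies strictly between
them. There is no conflict with the characterization of the
Bel-Robinson tensor by the dominant property \cite{Senovilla}, which
involves four independent causal vectors rather than the two vectors
$k$ and $u$.

\section{Conclusion}

We have determined, for every small vacuum region in four dimensions,
all the conserved quadratic curvature expressions whose leading order
energy-momentum is causal. The answer is the criterion (\ref{crit}).
It shows that a causal expression always has the same value as a
multiple of $B_{\alpha\beta\mu\nu}$. The tensors
$W_{\alpha\beta\mu\nu}$ and $Z_{\alpha\beta\mu\nu}$ are allowed only
on regions where they contribute nothing. In particular, for regions
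in a hyperplane through the origin, $V_{\alpha\beta\mu\nu}$ is an
alternative to $B_{\alpha\beta\mu\nu}$ only when the second moment is
isotropic. Requiring causality on a single slightly deformed ellipsoid
already selects the Bel-Robinson tensor up to scale.

The strength of the small region test thus depends on the surface.
Cuts of the light cone accept every expression with $b\geq0$, while
regions which violate the triangle rule accept no non-zero expression.
In five or more dimensions even the round sphere leaves a real choice:
up to scale there is a closed interval of distinct causal
energy-momenta. The corresponding problem for non-spherical regions in
those dimensions has not been treated here.

\end{document}
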